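\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\ga}{\alpha}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Cauchy kernels and the Gauss--Lucas theorem]
{Interlacing for normal matrices and the Gauss--Lucas theorem
by orthogonalization of Cauchy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 15A29; Secondary: 30C15, 30C10}

\begin{abstract}
We give a short proof of Malamud's interlacing theorem for normal
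matrices and of his generalization of the Gauss--Lucas theorem to
products of roots. The argument is to apply the Gram--Schmidt process
to the functions $1/(z-\mu)$ that occur in the classical proof of the
Gauss--Lucas theorem. This yields the de Bruijn--Springer inequality
without any use of eigenvalues. The same basis solves the inverse
spectral problem and gives Schoenberg's inequality with its case of
equality.
\end{abstract}

\maketitle

\section{Introduction}

For an $n\times n$ matrix $A$, $n\ge2$, write $A_{n-1}$ for its leading
principal submatrix of order $n-1$. When $A$ is Hermitian, the possible
pairs of spectra $\{\gl_j\}_1^n$ of $A$ and $\{\mu_i\}_1^{n-1}$ of
$A_{n-1}$ are exactly the interlacing ones. Malamud \cite{Mal} found the
counterpart of this fact for normal matrices. There, interlacing is
replaced by majorization between the $k$-fold products of the numbers
$\mu_i-\ga$ and those of the numbers $\gl_j-\ga$. In terms of
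\[
p(z)=\prod_{j=1}^n(z-\gl_j),\qquad q(z)=\prod_{i=1}^{n-1}(z-\mu_i),
\]
his condition is equivalent to the existence of a representation
\begin{equation}\label{pf}
\frac{q(z)}{p(z)}=\sum_{j=1}^n\frac{c_j}{z-\gl_j},
\qquad c_j\ge0,\qquad \sum_{j=1}^nc_j=1.
\end{equation}

The choice $c_j=1/n$ gives $q=p'/n$ and leads to the second subject of
\cite{Mal}, a generalization of the Gauss--Lucas theorem. If the $\mu_i$
are the roots of $p'$, then
\begin{equation}\label{main}
\frac1{\binom{n-1}k}\sum_{|I|=k}f\Bigl(\prod_{i\in I}(\mu_i-\ga)\Bigr)
\le\frac1{\binom nk}\sum_{|J|=k}f\Bigl(\prod_{j\in J}(\gl_j-\ga)\Bigr)
\end{equation}
for all convex $f:\C\to\R$, all $\ga\in\C$ and $1\le k\le n-1$. Here
$I\subset\{1,\dots,n-1\}$ and $J\subset\{1,\dots,n\}$. The case $k=1$ is
the conjecture of de Bruijn and Springer \cite{BS}. That conjecture and
the one of Schoenberg \cite{Sch} were proved independently by Malamud
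and by Pereira \cite{Per}. Borcea \cite{Bor} extended \eqref{main} to
arbitrary positive weights $c_j$.

These proofs construct a matrix, show that its eigenvalues are the
$\mu_i$, and apply Schur's triangularization theorem. For $k>1$ they
continue with the spectra of exterior powers. Later work on the subject
\cite{CN,KT,Hol,Zh} uses various such matrices, again through their
eigenvalues. We replace this chain of arguments by the following
observation.

\begin{prop}\label{basis}
Let \eqref{pf} hold and let the $2n-1$ numbers $\gl_j,\mu_i$ be
distinct, so that all $c_j>0$. Give the space of functions on
$\{\gl_1,\dots,\gl_n\}$ the inner product
$\langle u,v\rangle=\sum_jc_ju(\gl_j)\overline{v(\gl_j)}$. This space
has an orthonormal basis $u_0=1,u_1,\dots,u_{n-1}$ such that
\begin{equation}\label{orth}
\langle(z-\mu_i)u_i,u_l\rangle=0,\qquad 1\le i\le l\le n-1.
\end{equation}
\end{prop}

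\begin{proof}
Put $g_i=1/(z-\mu_i)$. A nontrivial linear combination of
$1,g_1,\dots,g_{n-1}$ has at most $n-1$ zeros, so these functions form
a basis. Let $u_0,\dots,u_{n-1}$ be its Gram--Schmidt
orthonormalization. Setting $z=\mu_i$ in \eqref{pf} gives $g_i\perp1$.
Hence, for $i\ge1$, the function $u_i$ is a combination of
$g_1,\dots,g_i$ alone. Since
\[
(z-\mu_i)g_m=1+(\mu_m-\mu_i)g_m,
\]
the function $(z-\mu_i)u_i$ is a combination of $1,g_1,\dots,g_{i-1}$.
These are orthogonal to $u_l$ for $l\ge i$.
\end{proof}

The de Bruijn--Springer inequality is now immediate. Put
$s_{ij}=c_j|u_i(\gl_j)|^2$. The matrix $(\sqrt{c_j}\,u_i(\gl_j))$ is
unitary and $s_{0j}=c_j$. Together with the case $l=i$ of \eqref{orth},
this gives
\[
\sum_js_{ij}=1,\qquad \sum_{i\ge1}s_{ij}=1-c_j,\qquad
\mu_i=\sum_js_{ij}\gl_j .
\]
By Jensen's inequality, $\sum_if(\mu_i)\le\sum_j(1-c_j)f(\gl_j)$.
Coinciding roots are covered by continuity (see Lemma \ref{tri}).
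To treat all $k$ we need only add the Cauchy--Binet formula.

The kernels $g_i$ have a long history in this problem. The numbers
$s_{1j}$, which are proportional to $c_j|\gl_j-\mu_1|^{-2}$, are
Ces\`aro's weights from the classical proof of the Gauss--Lucas theorem.
Khavinson, Pereira, Putinar, Saff and Shimorin \cite[\S3]{KPPSS} showed
that Ces\`aro's weights yield a doubly stochastic matrix when $p$ has
real roots or at most three distinct roots, and that they fail to do so
for $z^4-3z^2-4$. Proposition \ref{basis} says that orthogonalization
always repairs this failure. Orthonormalizing Cauchy kernels is itself
a classical device, going back to Takenaka and Malmquist; see
\cite{BGHN}.

Section 2 recalls the notion of majorization and records three
identities for minors. Section 3 contains the interlacing theorem
(Theorem \ref{inter}). In Section 4 we deduce the generalized
Gauss--Lucas theorem, inequality \eqref{main} and Schoenberg's
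inequality.

\section{Majorization and minors}

{\bf 2.1. Unitary stochastic majorization.}
A square matrix is \emph{unitary stochastic} if its entries are the
squared moduli of the entries of a unitary matrix. All its row and
column sums equal $1$.

\begin{dfn}[\cite{Mal}]
For $x\in\C^a$ and $y\in\C^b$ with $a\le b$, we write $x\prec_{uds}y$
if $x$ consists of the first $a$ coordinates of $Sy$ for some unitary
stochastic $S$.
\end{dfn}

We list the $k$-element subsets of $\{1,\dots,n\}$ so that those not
containing $n$ come first. Put
\[
\mu_I(\ga)=\prod_{i\in I}(\mu_i-\ga),\qquad
\gl_J(\ga)=\prod_{j\in J}(\gl_j-\ga).
\]
Let $C_k(\mu-\ga)$ and $C_k(\gl-\ga)$ be the vectors formed by these
products with $|I|=k$ and $|J|=k$ respectively. Finally,
$\gL=\diag(\gl_1,\dots,\gl_n)$.

\medskip
{\bf 2.2. Minors of a unitary matrix.}
We write $M_{IJ}$ for the submatrix of $M$ with rows $I$ and columns
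$J$. The Cauchy--Binet formula states that
$\det(XY)_{IK}=\sum_J\det X_{IJ}\det Y_{JK}$.

\begin{lemma}\label{minors}
Let $U$ be a unitary $n\times n$ matrix and let $1\le k\le n-1$. The
numbers $s_{IJ}=|\det U_{IJ}|^2$, $|I|=|J|=k$, form a unitary stochastic
matrix, and
\begin{align}
\sum_Js_{IJ}\gl_J(\ga)&=\det\bigl(U(\gL-\ga)U^*\bigr)_{II},\label{row}\\
\sum_{I\not\ni n}s_{IJ}&=1-\sum_{j\in J}|U_{nj}|^2.\label{col}
\end{align}
\end{lemma}

\begin{proof}
Cauchy--Binet applied to $UU^*=1$ shows that the matrix $(\det U_{IJ})$
is unitary. Applied to $U(\gL-\ga)\cdot U^*$, it gives \eqref{row}. Now
let $V$ be the submatrix of $U$ with rows $1,\dots,n-1$ and columns $J$,
and let $r$ be the row $(U_{nj})_{j\in J}$. Then $V^*V+r^*r=1$, so the
left side of \eqref{col} equals
$\det V^*V=\det(1-r^*r)=1-rr^*$.
\end{proof}

\section{The inverse problem and interlacing for normal matrices}

{\bf 3.1. A triangular solution of the inverse problem.}
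We write Proposition \ref{basis} in matrix form and remove its
hypothesis of distinctness.

\begin{lemma}\label{tri}
Let \eqref{pf} hold. There is a unitary matrix $U$ with last row
$(\sqrt{c_1},\dots,\sqrt{c_n})$ such that, for $A=U\gL U^*$, the block
$A_{n-1}$ is lower triangular with diagonal $\mu_1,\dots,\mu_{n-1}$.
\end{lemma}

\begin{proof}
Suppose first that $pq$ has simple roots. Take the basis of Proposition
\ref{basis}, rename $u_0$ as $u_n$, and put
$U_{ij}=\sqrt{c_j}\,u_i(\gl_j)$. Then $A_{il}=\langle zu_i,u_l\rangle$,
and the claim is \eqref{orth}.

The data $(\gl,c)$ for which $pq$ has simple roots are dense. Indeed,
for fixed positive $c_j$ the discriminant of $pq$ is a polynomial in
$\gl$. It does not vanish for distinct real $\gl_j$, since then
\eqref{pf} has a zero between any two consecutive poles. So approximate
the given data by such data, number the roots of the approximating
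polynomials $q$ so that they converge to the $\mu_i$, and take a
convergent subsequence of the unitary matrices. Its limit has the
required properties.
\end{proof}

{\bf 3.2. The interlacing theorem.}
Spectra are counted with algebraic multiplicity.

\begin{theorem}\label{inter}
For complex numbers $\{\gl_j\}_1^n$ and $\{\mu_i\}_1^{n-1}$ the
following are equivalent.
\begin{enumerate}
\item[(a)] Some normal matrix $A$ has spectrum $\{\gl_j\}_1^n$, while
$A_{n-1}$ has spectrum $\{\mu_i\}_1^{n-1}$.
\item[(b)] A representation \eqref{pf} exists.
\item[(c)] $C_k(\mu-\ga)\prec_{uds}C_k(\gl-\ga)$ for all $\ga\in\C$ and
$1\le k\le n-1$.
\item[(d)] The relation in {\rm(c)} holds for $k=n-1$ at each simple
root $\ga$ of $p$, and for all $\ga$ near each multiple root of $p$.
\end{enumerate}
Moreover, if \eqref{pf} holds, then for each $k$ there is a unitary
stochastic matrix $S_k=(s_{IJ})$, independent of $\ga$, such that
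\begin{equation}\label{coupling}
\mu_I(\ga)=\sum_Js_{IJ}\gl_J(\ga)\quad(n\notin I),\qquad
\sum_{I\not\ni n}s_{IJ}=1-\sum_{j\in J}c_j .
\end{equation}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Write $A=W\gL W^*$ with $W$ unitary. By Cramer's
rule,
\[
\frac{q(z)}{p(z)}=\bigl((z-A)^{-1}\bigr)_{nn}
=\sum_j\frac{|W_{nj}|^2}{z-\gl_j}.
\]

(b)$\Rightarrow$(a), (c) and \eqref{coupling}. The matrix $A=U\gL U^*$
of Lemma \ref{tri} satisfies (a). For $n\notin I$ the matrix
$(A-\ga)_{II}$ is triangular, with determinant $\mu_I(\ga)$. Hence
\eqref{row} and \eqref{col} become \eqref{coupling}, which contains (c).

(c)$\Rightarrow$(d) is trivial.

(d)$\Rightarrow$(b). For $k=n-1$ the relation implies
\[
q(\ga)\in\conv\Bigl\{\prod_{l\ne j}(\ga-\gl_l):\ 1\le j\le n\Bigr\}.
\]
At a simple root $\ga$ of $p$ the listed products equal $0$ or
$p'(\ga)$, so the residue $q(\ga)/p'(\ga)$ of $q/p$ lies in $[0,1]$.
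For $\ga$ in a punctured neighborhood of a multiple root $\zeta$, the
number $(\ga-\zeta)q(\ga)/p(\ga)$ is a convex combination of the numbers
$(\ga-\zeta)/(\ga-\gl_j)$. Each of these tends to $0$ or $1$ as
$\ga\to\zeta$. Thus all poles of $q/p$ are simple, with nonnegative
residues. The residues sum to $1$ because $zq(z)/p(z)\to1$ at infinity.
Sharing each residue among the coinciding $\gl_j$ gives \eqref{pf}.
\end{proof}

\begin{remark}
In the preprint version of \cite[\S3.4]{Mal} the sufficient condition
is imposed only at the roots of $p$. For distinct $\gl_j$ this is
exactly (d). For repeated $\gl_j$ it is not enough. The data
$\gl=(0,0,0)$, $\mu=(0,1)$ satisfy the relation for $k=2$, $\ga=0$, yet
a normal matrix with zero spectrum is zero. This is the reason for the
second clause of (d).
\end{remark}

\section{Roots of a polynomial and of its derivative}

From now on $\mu_1,\dots,\mu_{n-1}$ are the roots of $p'$, so that
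\eqref{pf} holds with $c_j=1/n$.

\medskip
{\bf 4.1. The generalized Gauss--Lucas theorem.}

\begin{theorem}\label{GL}
For $1\le k\le n-1$ there is a unitary stochastic matrix $S_k=(s_{IJ})$
of order $\binom nk$ such that, for all $\ga\in\C$,
\[
\mu_I(\ga)=\sum_Js_{IJ}\gl_J(\ga)\quad(n\notin I),\qquad
\sum_{I\not\ni n}s_{IJ}=1-\frac kn,\qquad
\sum_{I\ni n}s_{IJ}=\frac kn .
\]
In particular, all entries in the last row of $S_1$ equal $1/n$, and
$S_1$ maps $(\gl_1,\dots,\gl_n)$ to
$(\mu_1,\dots,\mu_{n-1},\frac1n\sum_j\gl_j)$.
\end{theorem}

\begin{proof}
Take $c_j=1/n$ in \eqref{coupling} and recall that the columns of $S_k$
sum to $1$.
\end{proof}

{\bf 4.2. The de Bruijn--Springer inequality for products.}

\begin{theorem}\label{dBS}
Inequality \eqref{main} holds for every convex $f:\C\to\R$, every
$\ga\in\C$ and $1\le k\le n-1$.
\end{theorem}

\begin{proof}
By Theorem \ref{GL} and Jensen's inequality,
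\[
\sum_{I\not\ni n}f(\mu_I(\ga))
\le\sum_{I\not\ni n}\sum_Js_{IJ}f(\gl_J(\ga))
=\Bigl(1-\frac kn\Bigr)\sum_Jf(\gl_J(\ga)).
\]
It remains to note that $1-k/n=\binom{n-1}k/\binom nk$.
\end{proof}

For general weights the same line, with $1-\sum_{j\in J}c_j$ in place
of $1-k/n$, proves Borcea's weighted inequality \cite{Bor}.

\medskip
{\bf 4.3. Schoenberg's inequality.}

\begin{theorem}
If $\sum_j\gl_j=0$, then
$n\sum_i|\mu_i|^2\le(n-2)\sum_j|\gl_j|^2$. Equality holds exactly when
the $\gl_j$ are collinear.
\end{theorem}

\begin{proof}
Put $N=\sum_j|\gl_j|^2$ and take $A=U\gL U^*$ from Lemma \ref{tri}. Let
$e$ be the last coordinate vector, so that all entries of $U^*e$ equal
$n^{-1/2}$. Then $A_{nn}=0$ and
\[
A=\begin{pmatrix}T&b\\ d^*&0\end{pmatrix},\qquad
\|b\|^2=\|Ae\|^2=\frac Nn,\qquad \|d\|^2=\|A^*e\|^2=\frac Nn .
\]
The squared moduli of the entries of $A$ sum to $N$, so those of $T$
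sum to $N-2N/n$. Since $T$ has diagonal $\mu_1,\dots,\mu_{n-1}$, the
inequality follows, with equality exactly when $T$ is diagonal.

If the $\gl_j$ lie on a line, that line contains their mean $0$. Then a
nonzero multiple of $A$ is Hermitian, which forces the triangular block
$T$ to be diagonal. Conversely, let $T$ be diagonal. The upper left
blocks of $AA^*=A^*A$ give $bb^*=dd^*$, so $d=\omega b$ with
$|\omega|=1$. Hence $A^*e=\omega Ae$, that is,
$\gL^*U^*e=\omega\gL U^*e$. Thus $\overline{\gl_j}=\omega\gl_j$ for all
$j$, and the $\gl_j$ are collinear.
\end{proof}

{\bf Final remarks.}
1) The theorems above are those of \cite{Mal,Per,Bor}, apart from the
clause on multiple roots in Theorem \ref{inter}(d). Our contribution is
their derivation from Proposition \ref{basis}, which we have not found
in the literature. The implication (a)$\Rightarrow$(b), the case of
simple roots in (d)$\Rightarrow$(b), and the use of squared minors as
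weights follow \cite{Mal}. The column sums for unequal weights appear
in \cite{Bor}. Counting squared entries is the usual approach to
Schoenberg's inequality \cite{Mal,Per,KT}.

2) As noted in \cite[\S3]{KPPSS}, the kernels $g_i$ correspond to
eigenvectors of the compression used by Malamud and Pereira. Our basis
is therefore one of the bases whose existence they obtain from Schur's
theorem. Verifying \eqref{orth} directly costs one passage to the limit.
In return, Theorems \ref{GL} and \ref{dBS} need no characteristic
polynomial, no triangularization theorem and no spectral theory of
exterior powers. Identity \eqref{col} replaces the expansion of minors
in \cite[\S4.1]{Mal}, and the equality case above does not need the
theorem of Fan and Pall \cite{FP}.

\end{document}
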